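\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\phi}{\varphi}
\def\R{\mathbb R}\def\T{\mathbb T}\def\eps{\varepsilon}
\def\E{\mathcal E}\def\D{\mathcal D}\def\RR{\mathcal R}\def\J{\mathcal J}
\def\HH{\mathcal H}\def\G{\mathcal G}\def\m{\mathfrak m}\def\g{\mathfrak g}
\def\ddt{\frac{\mathrm d}{\mathrm dt}}\def\phim{\phi_{\rm meas}}

\begin{document}

\begin{center}
{\LARGE\bf Non-identifiability of early tumour states in a\\[1mm] Cahn--Hilliard model with degenerate mobility}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We ask whether one exact spatial measurement of a tumour determines its earlier configurations. For Cahn--Hilliard models with constant mobility the answer is known to be positive. We prove that it is negative when the mobility vanishes linearly in the healthy phase, as in models derived from mixture theory. In particular, backward uniqueness fails for non-negative, energy-dissipating, zero-contact-angle solutions of the thin-film equation $\phi_t+(\phi\phi_{xxx})_x=0$. More precisely, a single final profile is reached exactly from every datum of unit mass in a bounded subset of $H^1_0(-1,1)$, once an arbitrarily small non-negative function is added outside $[-1,1]$. The same holds for small tumours with any smooth potential. The added cells stay almost at rest until the front absorbs them, so they act as a boundary control hidden in the initial datum. The proof combines a null controllability theorem at the free boundary with a relative energy estimate that requires no regularity of the actual front.
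\end{abstract}

\section{Introduction}

A tumour is usually first imaged long after its onset. Its earlier position and shape, which matter for the calibration of growth models and for the planning of therapies, must then be inferred from a later image. The first mathematical question about this procedure is whether an exact image determines the past at all.

For diffuse interface models with non-degenerate diffusion it does. Uniqueness and stability for a prostate cancer model were obtained in \cite{BCFLR}. For a Cahn--Hilliard-reaction-diffusion system with constant mobility, backward uniqueness was proved in \cite{ABCFR} by logarithmic convexity, under a restriction on the chemotaxis coefficient. Carleman estimates later removed this restriction and gave H\"older, logarithmic and finite-dimensional Lipschitz stability \cite{ABCFY}.

However, mixture theory leads to mobilities that vanish where there are no tumour cells \cite{WLFC,AACGV}, and such mobilities are used in patient-specific simulations \cite{ACGAC}. In this paper we consider the model
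\begin{alignat}{2}
&\partial_t\phi-\operatorname{div}(M(\phi)\nabla\mu)=\gamma(t)\phi\qquad&&\text{in }\Omega\times(0,T_0),\label{eq:phi}\\
&\mu=-\Delta\phi+F'(\phi)&&\text{in }\Omega\times(0,T_0),\\
&\partial_{\boldsymbol n}\phi=M(\phi)\partial_{\boldsymbol n}\mu=0&&\text{on }\partial\Omega\times(0,T_0),\label{eq:bc}
\end{alignat}
where $\phi\ge0$ is the tumour volume fraction and $M(0)=0<M'(0)$. The inverse problem is to find $\phi(0)$ from the condition $\phi(T_0)=\phim$. The simplest instance of the model is the thin-film equation
\begin{equation}\label{eq:tfe}
\phi_t+(\phi\phi_{xxx})_x=0 .
\end{equation}

We show that uniqueness fails for this inverse problem (Theorems \ref{thm:tfe} and \ref{thm:ch}). Given a bounded family of initial shapes with the same mass, we construct one final state which is reached exactly from each of them, after the addition of an arbitrarily small \emph{infiltration} of cells in the surrounding tissue. The shapes need not be close to each other, and they may have different positions and different numbers of components. The classical counterexamples to backward uniqueness, such as \cite{Mi}, rely on specially designed rough coefficients. In contrast, \eqref{eq:tfe} is autonomous and has no forcing. We are not aware of a previous counterexample for the thin-film or the Cahn--Hilliard equation.

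The mechanism is as follows. Cells at very low density hardly move. An expanding front collects them, and their spatial profile becomes a time-dependent influx of mass at the free boundary. We use this influx as a control. Three difficulties arise. First, the influx is non-negative, so the target must lie on a trajectory that already receives a positive influx. Secondly, the linearisation about this trajectory is a degenerate fourth-order equation with time-dependent coefficients, and it has to be steered to zero by one scalar control. Thirdly, there is no comparison principle, and we have no classical description of a front running into an infiltration. We overcome the last point by showing that the non-linear terms are much smaller than the relative energy and its dissipation (Lemma \ref{lem:gain}).

Several tools come from earlier work. Strong solutions and their approximation go back to \cite{BF,BBD,BP}; see \cite{EG} for the Cahn--Hilliard equation. Lemma \ref{lem:local} is a variant of the local estimates of \cite{B}. Theorem \ref{thm:relax} is a perturbed version of the convergence to self-similarity in \cite{CT,CU}. Classical solutions near special profiles were constructed in \cite{GKO,G,S,GI}, and the spectrum of the unperturbed linearisation was found in \cite{BW,MS}. The control argument uses the moment method \cite{FR} and the weighted identity of \cite{LM}, and it treats non-linear terms as rapidly decaying sources, as in \cite{LTT}.

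Section \ref{sec:model} describes the model and its rescaled form. Section \ref{sec:prelim} contains the hypotheses, the main results and two basic lemmas. In Section \ref{sec:relax} we bring all initial shapes close to a common profile. In Section \ref{sec:linear} we construct the target state and control the linearised system. The main results are proved in Section \ref{sec:non}.

\section{Mathematical model}\label{sec:model}

In \eqref{eq:phi}, the flux is the volume fraction times a Darcy velocity, which explains why $M$ vanishes linearly at $\phi=0$. Common choices are $\phi$, $\phi(1-\phi)$ and $\phi(1-\phi)^2$; see \cite{WLFC,AACGV,ACGAC}. The potential may be the double well $F(\phi)=\frac14\phi^2(1-\phi)^2$ of \cite{ABCFR}, or the single-well potential of \cite{AACGV,ACGAC}, which is singular only at $\phi=1$. The coefficient $\gamma$ is the proliferation rate minus the death rate due to apoptosis and therapy.

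We work in one space dimension. Our solutions have compact support, so they satisfy \eqref{eq:bc}. As functions of $x_1$, they also give counterexamples in cylinders $(-l,l)\times\Omega'$ of any dimension.

Let $\Gamma(t)=\exp\int_0^t\gamma$. For $\alpha,r>0$ and $t_-\in\R$ we set
\begin{equation}\label{eq:scale}
\phi(x,t)=\alpha r^4\Gamma(t)\,u\Big(\frac xr,\ t_-+\alpha M'(0)\int_0^t\Gamma\Big).
\end{equation}
In the new variables the model becomes
\begin{equation}\label{eq:u}
u_t+J_x=0,\qquad J=b(u,t)\big(u_{xxx}-\Phi(u,t)u_x\big),\qquad b(u,t)=u\beta(u,t),
\end{equation}
where $\beta=M(\phi)/(M'(0)\phi)$ and $\Phi=r^2F''(\phi)$. As $r\to0$ we recover the thin-film equation, that is, $\beta=1$ and $\Phi=0$. Its source-type solution \cite{SH} of mass $16/15$ is
\[
U(x,t)=\frac1{s_0(t)}\Big(1-\frac{x^2}{s_0(t)^2}\Big)_+^2,\qquad s_0(t)=(1+120t)^{1/5}.
\]

\section{Preliminaries and main results}\label{sec:prelim}

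We make the following assumptions.
\begin{itemize}
\item[\bf A1.] $M$ and $F$ are of class $C^\infty$ on some interval $[0,\phi_*]$, $\phi_*>0$, and $M(0)=0<M'(0)$.
\item[\bf A2.] $\Omega=(-l,l)$, $T_0>0$ and $\gamma\in C^\infty([0,T_0])$.
\end{itemize}
We study \eqref{eq:u} on a circle $\T$ of length at least $2$, identified with a symmetric interval. We always suppose that, for $u\ge0$ and for a large integer $m$ fixed in Section \ref{sec:linear},
\begin{equation}\label{eq:H}
\|\beta-1\|_{C^m}+\|\Phi\|_{C^m}+\sup u\Phi^2\le\eta\le\tfrac14 .
\end{equation}
We write $\|\cdot\|_p$ for the $L^p$-norm in space, $E(u)=\frac12\|u_x\|_2^2$, and $X\lesssim Y$ for $X\le CY$. Expressions containing $u_{xxx}$ are set to zero on $\{u=0\}$.

\begin{definition}\label{def}
A continuous function $u\ge0$ is a \emph{strong solution} on $[t',t'']$ if $u\in L^\infty(t',t'';H^1)\cap L^2(t',t'';H^2)$, $u_{xxx}\in L^2_{\rm loc}(\{u>0\})$, $\sqrt u\,u_{xxx}\in L^2$, equation \eqref{eq:u} holds in distributions, and
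\begin{equation}\label{eq:energy}
E(u(t))+\int_{t_0}^t\!\int Ju_{xxx}\le E(u(t_0))\qquad\text{for all }t\ge t_0
\end{equation}
holds for $t_0=t'$ and for almost every $t_0$. We call such times $t_0$ \emph{admissible}. Strong solutions of \eqref{eq:phi}--\eqref{eq:bc} are defined through \eqref{eq:scale}.
\end{definition}

The $H^2$-regularity forces a zero contact angle at almost every time. By \eqref{eq:H} and Gronwall's lemma, for admissible $t_0$,
\begin{equation}\label{eq:apriori}
E(u(t))+\int_{t_0}^t\!\int uu_{xxx}^2\le Ce^{t-t_0}E(u(t_0)).
\end{equation}
We use the regularisation of \cite{BF}, in which $b$ is replaced by $b_\nu=\beta u^4/(\nu+u^3)$, $\nu\in(0,1)$. The standard proof of the next statement is recalled in the Appendix.

\begin{theorem}\label{thm:exist}
Let $u_0^\nu\in C^{4,1/2}(\T)$ be positive, with $\|u_0^\nu\|_{H^1}+\nu\int(u_0^\nu)^{-2}$ bounded. The regularised problem has a unique positive classical solution $u^\nu$, which depends continuously on its datum. The quantity $\|u^\nu(t)\|_{H^1}+\nu\int u^\nu(t)^{-2}$ and the norm of $u^\nu$ in $L^2(t',t'';H^2)$ are bounded uniformly in $\nu$. Along a subsequence $\nu\to0$, $u^\nu$ converges uniformly and in $L^3(t',t'';W^{1,3})$. The limit satisfies Definition \ref{def}, with $E(u(t'))$ replaced by $\lim E(u_0^\nu)$ in \eqref{eq:energy}.
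\end{theorem}

In particular, every non-negative $H^1$ datum gives rise to a strong solution: it suffices to mollify it and add $\nu^{1/4}$. For $K>0$, our set of initial shapes is
\[
\mathcal U_K=\Big\{\phi_0\in H^1(\R)\ \Big|\ \phi_0\ge0,\ \operatorname{supp}\phi_0\subset[-1,1],\ \int\phi_0=1,\ \|\phi_0'\|_2\le K\Big\}.
\]
An \emph{$(\eps,k)$-infiltration} is a function $d\in C^k_c(\R\setminus[-1,1])$ with $d\ge0$ and $\|d\|_{C^k}+\|d\|_1\le\eps$.

\begin{theorem}\label{thm:tfe}
Let $K,\eps>0$ and $k\ge1$. There exist $T_0>0$ and a function $\phim$ with the following property. For every $\phi_0\in\mathcal U_K$ there are an $(\eps,k)$-infiltration $d$ and a compactly supported strong solution of \eqref{eq:tfe} on $\R\times[0,T_0]$ such that
\[
\phi(0)=\phi_0+d,\qquad\phi(T_0)=\phim .
\]
\end{theorem}

\begin{theorem}\label{thm:ch}
Assume {\bf A1}--{\bf A2}, and let $K,\eps>0$ and $k\ge1$. There exists $\alpha_*>0$ such that, for every sufficiently small $r>0$, there is a function $\phim$ with the following property. For every $\phi_0\in\mathcal U_K$ there are an $(\eps,k)$-infiltration $d$ and a strong solution of \eqref{eq:phi}--\eqref{eq:bc} such that
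\[
\phi(x,0)=\alpha_*r^4(\phi_0+d)(x/r),\qquad\phi(T_0)=\phim .
\]
\end{theorem}

\begin{remark}
Since $d=0$ on $[-1,1]$, different shapes give different initial data. The measurement $\phim$ is a single symmetric droplet which vanishes quadratically at its edges. Forward uniqueness of strong solutions is not known for data of this kind (see \cite{TC} for a recent discussion), and we do not claim that every strong solution with these data reaches $\phim$. A well-mixed nutrient can be included (Remark \ref{rmk:nutrient}). A diffusing nutrient consumed by the tumour is not covered.
\end{remark}

\begin{lemma}\label{lem:S}
Let $u$ be a strong solution and $S=uu_{xx}-\frac12u_x^2$. For almost every $t$ we have $S\in W^{1,1}(\T)$, $S_x=uu_{xxx}$, $S=0$ on $\{u=0\}$, $S=2u^{3/2}(\sqrt u)_{xx}$ on $\{u>0\}$, and $\|u_x\|_\infty^2\le2\|S\|_\infty$. Moreover, for $\xi\in C^2(\T)$,
\begin{equation}\label{eq:J}
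\int J\xi=\J(u;\xi):=\int\Big(\frac12b_{uu}u_x^3\xi+\frac32b_uu_x^2\xi_x+bu_x\xi_{xx}-b\Phi u_x\xi\Big).
\end{equation}
\end{lemma}

\begin{proof}
On each component of $\{u>0\}$ the function $S_x=uu_{xxx}$ is integrable, so $S$ has a limit at each endpoint $x_0$. As $u\in C^1$, we have $u_x(x_0)=0$. A non-zero limit would give $|u_{xx}|\gtrsim1/u\gtrsim1/|x-x_0|$, contradicting $u\in H^2$. This proves the first three claims, and the fourth is a computation. At a positive maximum of $|u_x|$ we have $u>0$ and $u_{xx}=0$, so that $u_x^2=-2S$. Finally, $\int bu_{xxx}\xi=-\int S(\beta\xi)_x$. The last expression is continuous on $H^2$, so \eqref{eq:J} follows from the smooth case.
\end{proof}

\begin{lemma}\label{lem:local}
Let $u$ be a strong solution on $[t',t'']$. The following hold with constants depending only on upper bounds for $t''-t'$ and $\sup_t\|u\|_{H^1}$.

{\rm(i)} If $\chi\in C^2(\T;[0,1])$ and $|\chi'|^2+|\chi''|\lesssim\ell^{-2}$, with $\ell\le1$, then
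\[
\int\chi^4u(t)^2+\int_{t'}^t\!\int\chi^4uu_{xx}^2\lesssim\int\chi^4u(t')^2+\ell^{-4}\int_{t'}^t\!\int_{\operatorname{supp}\chi}u^3 .
\]

{\rm(ii)} Let $O$ be an arc of length at least $3$ on which $u(t')=0$. If $\sup_t\int_Ou^2$ is small enough, then $u$ vanishes for all $t$ at the points of $O$ at distance at least $1$ from its endpoints.
\end{lemma}

\begin{proof}
Define $G(u,t)$ by $G_{uu}=1/\beta$ and $G=G_u=0$ at $u=0$. Then $G\asymp u^2$ and $|G_t|\lesssim u^2$. Testing \eqref{eq:u} by $G_u\chi^4$ gives
\[
\ddt\int G\chi^4=\int G_t\chi^4+\int(S_x-\Phi uu_x)\big(u_x\chi^4+\beta G_u(\chi^4)'\big).
\]
Let $I_0=\int_{\operatorname{supp}\chi}u^3$, $I_1=\int\chi^2uu_x^2$ and $I_2=\int\chi^4uu_{xx}^2$. From $I_1=-\frac12\int u^2(\chi^2u_x)_x$ we get $I_1\lesssim(I_0I_2)^{1/2}+\ell^{-2}I_0$. We move the derivative off $S$ and use $\int u_x^2u_{xx}\chi^4=-\frac13\int u_x^3(\chi^4)'$. The last integral in the display becomes
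\[
-I_2+\int\Big(\frac13+\frac12(\beta G_u)_u\Big)u_x^3(\chi^4)'+O\Big(\ell^{-1}(I_1I_2)^{1/2}+\ell^{-2}(I_0I_2)^{1/2}+\ell^{-2}I_1+I_0\Big).
\]
The cubic term equals $-\int(\frac13u+\frac12\beta G_u)(u_x^2(\chi^4)')_x$, so it obeys the same bound as the remainder. By Young's inequality the total is at most $-\frac12I_2+C\ell^{-4}I_0$, and Gronwall's lemma gives (i).

For (ii), let $O_i$ be $O$ shortened by $1-2^{-i}$ at both ends, and let $y_i=\sup_t\int_{O_i}u^2$. Since $\|u\|_{L^\infty(O_i)}^2\lesssim\|u\|_{L^2(O_i)}\|u\|_{H^1}$, part (i) gives $y_{i+1}\le C16^iy_i^{5/4}$. Hence $y_i\to0$ if $y_0$ is small.
\end{proof}

\section{Relaxation towards the source-type profile}\label{sec:relax}

\begin{theorem}\label{thm:relax}
For every $K>0$ there is $R\ge2$ with the following property. For every $\delta>0$ there are $j\in\mathbb N$ and $\eta>0$ such that, if $s_0(t_-)=2^{-j}$, $|\T|\ge2R+16$ and $\phi_0\in\mathcal U_K$, then every strong solution on $[t_-,0]$ with
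\begin{equation}\label{eq:datum}
u(x,t_-)=\tfrac{16}{15}\,2^j\phi_0(2^jx)
\end{equation}
is supported in $[-R,R]$ and satisfies $\|u(0)-U(0)\|_{H^1}\le\delta$.
\end{theorem}

\begin{proof}
Put $\tilde u(y,t)=s_0u(s_0y,t)$, $Q_0=24x/s_0^5$ and
\[
\mathcal F(\tilde u)=\int\Big(\frac12\tilde u_y^2+12y^2\tilde u\Big),\qquad\mathcal I(\tilde u)=\int\tilde u(\tilde u_{yyy}-24y)^2 .
\]
As long as $u$ is supported in $[-R,R]$, Lemma \ref{lem:S} gives $\int xuu_{xxx}=\frac32\int u_x^2$. Together with \eqref{eq:energy}, this yields
\begin{equation}\label{eq:F}
\ddt\mathcal F(\tilde u)\le-s_0^3\int(J-uQ_0)(u_{xxx}-Q_0)\le-\frac12s_0^{-5}\mathcal I(\tilde u)+C_{j,K,R}\,\eta^2,
\end{equation}
in integrated form from admissible times. Initially $\mathcal F\le C_K$.

We first control the support. Let $s_0(t^i)=\sigma_i=2^{i-j}$, and suppose that $u$ is supported in $[-R\sigma_i,R\sigma_i]$ up to time $t^i$, with $i<j$. The function $\hat u(x,t)=\sigma_iu(\sigma_ix,t^i+\sigma_i^5t)$, $0\le t\le31/120$, solves an equation of the form \eqref{eq:u}, with flux $\hat J$. This equation satisfies \eqref{eq:H} if $\eta$ is small in terms of $j$. We use \eqref{eq:F}, and then \eqref{eq:apriori} from an admissible time at or just before $t^i$. This bounds $\sup_t\|\hat u\|_{H^1}$ and $\iint|\hat J|$ by a constant depending only on $K$. Testing with a function of slope $2/R$, we find $\int_{|x|>3R/2}\hat u\le C_K/R$. For $R=R(K)$ large, Lemma \ref{lem:local}(ii) shows that $\hat u$ is supported in $[-2R,2R]$. By induction, $u$ is supported in $[-R,R]$ and $\tilde u$ in $[-2R,2R]$ for all $t\le0$.

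Next, let $u_i\ge0$ be functions with the regularity of Lemma \ref{lem:S}, bounded in $H^1$, supported in $[-2R,2R]$, of mass $16/15$, and with $\mathcal I(u_i)\to0$. We claim that $u_i\to U(0)$ in $H^1$. Along a subsequence, $u_i\to u_\infty$ and $S_i\to S_\infty=24\int_{-\infty}^xyu_\infty$ uniformly, and $\int yu_\infty=0$. Thus $S_\infty<0$ in the interior $(x_1,x_2)$ of the convex hull of $\operatorname{supp}u_\infty$. On compact subintervals $\sqrt{u_i}$ is therefore concave for large $i$. So $\sqrt{u_\infty}$ is concave, and hence positive, on $(x_1,x_2)$. It follows that $u_\infty'''=24y$ there. At $x_1$ and $x_2$ both $u_\infty$ and $S_\infty$ vanish, so $u_\infty'$ vanishes too. Therefore $u_\infty=(y-x_1)^2(y-x_2)^2$ with $x_1+x_2=0$, and the mass gives $u_\infty=U(0)$. Since $\frac32\int u_i'^2=-\int S_i$ converges to $\frac32\int u_\infty'^2$, the claim follows.

As $\int_{t_-}^0s_0^{-5}=j\log2/24$, inequality \eqref{eq:F} provides an admissible time at which $\mathcal I\le C_K/j$. By the claim and \eqref{eq:F}, $\mathcal F(u(0))-\mathcal F(U(0))$ is as small as we wish if we take $j$ large and then $\eta$ small. We conclude from the identity
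\[
\mathcal F(u(0))-\mathcal F(U(0))=E(u(0)-U(0))+\int_{|x|>1}(12x^2-4)u(0).\qedhere
\]
\end{proof}

\section{The target state and the linearised system}\label{sec:linear}

From now on $K$ and $k$ are fixed, and all constants depend only on them. With $R$ from Theorem \ref{thm:relax}, we take $|\T|=2R+16$ and define $t_c<T$ by $s_0(t_c)=R+4$ and $s_0(T)=R+5$. We fix a smooth function $\omega(t)\in[0,1]$ which vanishes when $s_0\le R+3$ and equals $1$ for $t\ge t_c$. We also fix a smooth non-increasing function $\Theta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We write $\tau=T-t$.

Let $\varpi=1-y^2$. For $i=1,2$, the operator $\Lambda_i=-\varpi\partial_y^2+2(i+1)y\partial_y$ in $L^2((-1,1),\varpi^i\,\mathrm dy)$ is minus the Laplacian of the sphere $\mathbb S^{2i+2}$, acting on functions of one coordinate $y$. We denote by $\HH_i^\sigma$ the corresponding Sobolev spaces. Then
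\begin{equation}\label{eq:order2}
\partial_y,\ \varpi\partial_y^2:\HH_i^{\sigma+2}\to\HH_i^\sigma\quad\text{are bounded for }\sigma\ge-1 .
\end{equation}
Indeed, if $y'$ is a second coordinate, a rotation field maps $\zeta(y)$ to $y'\zeta'(y)$. By Hardy's inequality, division by $y'$ costs one more derivative, which settles the case of $\partial_y$ for integers $\sigma\ge0$. The case $\sigma=-1$ follows from Hardy's inequality $\int\varpi^{i-1}\xi^2\lesssim\|\xi\|^2_{\HH_i^1}$. Interpolation and the formula for $\Lambda_i$ give the rest.

We abbreviate $\Lambda=\Lambda_1$ and $\HH^\sigma=\HH_1^\sigma$. By \eqref{eq:order2} and the Sobolev embedding, $\HH^{2i+3}\subset C^i([-1,1])\subset\HH^i$ for all integers $i\ge0$. The normalised eigenfunctions $e_i$ of $\Lambda$ are Gegenbauer polynomials, and $A=\Lambda(\Lambda+2)$ satisfies
\begin{equation}\label{eq:spec}
Ae_i=\lambda_ie_i,\qquad\lambda_i=i(i+1)(i+2)(i+3),\qquad e_i(1)\asymp(1+i)^{3/2}.
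\end{equation}

\subsection{The reference solution}

Given a function $\g(y,t)$, even in $y$, with $\g(y,0)=0$, we look for $X$ and $v$ such that
\begin{equation}\label{eq:lagr}
v(X(y,t),t)=\frac{\varpi^2(1+\g)}{X_y},\qquad X_t=\big[\beta(v,t)\big(v_{xxx}-\Phi(v,t)v_x\big)\big]_{x=X},\qquad X(y,0)=y,
\end{equation}
on $[-1,1]\times[0,T]$. If $\beta=1$ and $\Phi=\g=0$, the solution is $X=s_0y$, $v=U$.

\begin{lemma}\label{lem:ref}
For every $k'$ there is $m$ such that, if $\eta+\|\g\|_{C^m}$ is small, problem \eqref{eq:lagr} has a solution $X$ which is odd in $y$. Moreover, $X\to s_0y$ in $C^{k'}([-1,1]\times[0,T])$ as $\eta+\|\g\|_{C^m}\to0$.
\end{lemma}

\begin{proof}
Since $\partial_x=X_y^{-1}\partial_y$, Leibniz's rule puts the equation in the form
\[
X_t=a_0+a_1X_{yy}+a_2\varpi X_{yyy}+a_3\varpi^2X_{yyyy}.
\]
Here the $a_i$ depend on $X$ only through $X_y$ and $\varpi X_{yy}$. Let $\sigma=m-5\ge4$, so that $\HH_2^\sigma$ is an algebra, and let
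\[
\mathbb X=H^1(0,T;\HH_2^\sigma)\cap L^2(0,T;\HH_2^{\sigma+4})\subset C([0,T];\HH_2^{\sigma+2}).
\]
By \eqref{eq:order2}, the equation defines a $C^1$ map of $(X,\beta,\Phi,\g)\in\mathbb X\times(C^m)^3$ into $L^2(0,T;\HH_2^\sigma)$ near $(s_0y,1,0,0)$. Writing $X=s_0(y+\xi)$, its linearisation at this point is $s_0$ times $\xi_t+s_0^{-5}(\varpi^2\xi)_{yyyy}$. The operator $\xi\mapsto(\varpi^2\xi)_{yyyy}$ is symmetric in $L^2(\varpi^2\mathrm dy)$ and preserves the degree of polynomials. It is thus diagonal in the eigenbasis of $\Lambda_2$, with eigenvalues $(i+1)(i+2)(i+3)(i+4)$. Hence the linearised Cauchy problem defines an isomorphism, and the implicit function theorem applies. Local uniqueness shows that $X$ is odd. Differentiating the equation in time gives convergence in $C^i([0,T];\HH_2^{\sigma+2-4i})$ whenever $\sigma+2-4i\ge4$. This suffices if $m$ is large.
\end{proof}

We take $k'$ large in terms of $k$, as required in Lemma \ref{lem:adj} below. This fixes $m$, and we set
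\[
n=m+120,\qquad\ell(t)=\ell_0e^{-1/\tau^2},\qquad\rho=\ell^n,
\]
where $\ell_0>0$ is small. We shall often use that $\tau^{-N}\ell^\sigma\le C_{N,\sigma}\ell_0^\sigma$ for all $N,\sigma>0$. We choose
\[
\g(y,t)=\varpi^{-2}\int_0^t\frac{\omega\rho}{\ell}\Big|\Theta'\Big(\frac{1-|y|}\ell\Big)\Big|\,\mathrm dt',
\]
so that $\|\g\|_{C^m}\lesssim\ell_0$. Let $s(t)=X(1,t)$ and $L=s(T)$, and extend $v$ by zero for $|x|>s(t)$. Then $v$ is even, $v(0)=U(0)$, $|s-s_0|\le\frac12$, $\dot s\asymp1$, and
\begin{equation}\label{eq:v}
v_t+(b(v,t)q)_x=g,\qquad q=v_{xxx}-\Phi(v,t)v_x .
\end{equation}
The source $g=\varpi^2\g_t/X_y\ge0$ has mass $\omega\rho$ within distance $C\ell$ of each edge, vanishes elsewhere, and satisfies $|g_{xx}|\lesssim\rho\ell^{-3}$. On $[-s,s]$ the function $\sqrt v$ is bounded in $C^2$ and comparable to $s-|x|$. \emph{The target state is $v(T)$.}

\subsection{The adjoint operator}

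The formal adjoint of the linearised spatial operator is
\[
\mathcal L\psi=(b\psi_x)_{xxx}-b_uv_{xxx}\psi_x-b\Phi\psi_{xx},\qquad|x|\le s(t),
\]
with coefficients evaluated at $v$. A Liouville transformation reduces it to a multiple of $A$, up to a small operator of order two.

\begin{lemma}\label{lem:adj}
There are increasing diffeomorphisms $Y(\cdot,t):[-s,s]\to[-1,1]$ and a function $\Xi>0$ with $\Xi(\pm s,t)=1$ such that, for $\psi=\Xi\,\zeta(Y)$,
\begin{equation}\label{eq:conj}
\mathcal L\psi-\psi_t=\Xi\,\big(a(t)A\zeta+B(t)\zeta\big)(Y),\qquad B=b_2\varpi\partial_y^2+b_1\partial_y+b_0 .
\end{equation}
As $\eta+\ell_0\to0$, the functions $Y-x/s$, $\Xi-1$, $a-s_0^{-5}$ and $b_i$ tend to zero in $C^{k+20}$.
\end{lemma}

\begin{proof}
Let $p=\sqrt{b(v,t)}$ and $L_p=p\partial_x^2+2p_x\partial_x$. Expanding both sides, one checks that
\[
(p^2\psi_x)_{xxx}=L_p^2\psi+p_{xx}L_p\psi .
\]
We define
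\[
a^{1/4}=\pi\Big(\int_{-s}^sp^{-1/2}\Big)^{-1},\qquad Y=\cos\Big(a^{1/4}\int_x^sp^{-1/2}\Big),\qquad\Xi=\Big(\frac{Y_x}{Y_x(s,t)}\Big)^{3/2}.
\]
Since $p$ has a simple zero at $s$, the square of $\int_x^sp^{-1/2}$ is regular there and has a simple zero. By symmetry, $Y$ is a diffeomorphism of the closed intervals. The construction depends continuously on $X$ and the data, with a fixed loss of derivatives.

Differentiating $pY_x^2=a^{1/2}\varpi(Y)$, we find in the variable $y=Y$ that
\[
L_p=a^{1/2}\big(-\Lambda-3\varpi(\log Y_x)_y\,\partial_y\big),\qquad\Xi^{-1}L_p\Xi=a^{1/2}(-\Lambda+V),
\]
for a regular function $V$. Now $(-\Lambda+V)^2-A$ has the form of $B$. So do the contributions of $p_{xx}L_p$, of the last two terms of $\mathcal L$, and of $\psi_t$. This proves \eqref{eq:conj}. In the unperturbed case $Y=x/s_0$, $\Xi=1$ and $\mathcal L\psi-\psi_t=s_0^{-5}(\varpi^2\zeta')'''=s_0^{-5}A\zeta$. The last statement thus follows from Lemma \ref{lem:ref}, with $k'$ large.
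\end{proof}

By \eqref{eq:order2} and duality, $B^*(t):\HH^{\sigma+2}\to\HH^\sigma$ has small norm for $-15\le\sigma\le-1$.

\subsection{Null controllability from the free boundary}

Let $\delta_1$ denote evaluation at $y=1$. We consider
\begin{equation}\label{eq:lin}
z'+aAz+B^*z=h\delta_1+f,\qquad z(0)=z_0 .
\end{equation}
Solutions that are locally bounded in $\HH^{-13}$ are unique, by the energy estimate in $\HH^{-15}$.

\begin{theorem}\label{thm:control}
If $\eta+\ell_0$ is small, there is a linear map $h=\mathcal C(z_0,f)$ such that $h=0$ on $[0,t_c]$ and
\[
\|z(t)\|_{\HH^{-13}}+\sum_{i\le k+1}|h^{(i)}(t)|\lesssim e^{-n/\tau^2}\Big(\|z_0\|_{\HH^{-13}}+\int_0^Te^{(n+1/4)/\tau^2}\|f\|_{\HH^{-13}}\,\mathrm dt\Big).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: change of variables.} Let $t'=-\int_t^Ta=-a(T)\tau+O(\tau^2)$ and $\theta=(n+\frac18)s_0(T)^{-10}/t'^2$. For small $\eta+\ell_0$,
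\begin{equation}\label{eq:theta}
(n+\tfrac1{16})\tau^{-2}-C\le\theta\le(n+\tfrac3{16})\tau^{-2}+C .
\end{equation}
We fix an interval $(-T_1,0)$ which contains the range of $t'$. We also fix a smooth function $\omega_1(t')\in[0,1]$ which equals $1$ near $0$ and vanishes unless $t>t_c$. Both can be chosen independently of the perturbation. We divide \eqref{eq:lin} by $a$, extend all terms by zero to earlier times, and regard $z_0$ as a Dirac mass in the source. From now on we write $t$ for $t'$ and $B$ for $B/a$. Then $Z=e^\theta z$ and $H=e^\theta h/a$ must solve
\begin{equation}\label{eq:Z}
Z'+(A+B^*-\theta')Z=H\delta_1+\mathsf f,\qquad Z(-T_1)=0 .
\end{equation}
By \eqref{eq:theta}, $|t|^{-12}\mathsf f$ is a finite $\HH^{-13}$-valued measure. It suffices to bound $Z$ in $\HH^{-13}$, and the derivatives of $H$, by powers of $1/|t|$.

\emph{Step 2: reduction to regular sources.} Solve $W'+(A+B^*)W=|t|^{-12}\mathsf f$ with $W(-T_1)=0$. Then $W\in L^\infty\HH^{-13}\cap L^2\HH^{-11}$. Subtracting $|t|^{12}W$ from $Z$ replaces $\mathsf f$ by $\mathsf f_1=(\theta'+12/|t|)|t|^{12}W$, and $|t|^{-9}\mathsf f_1\in L^2\HH^{-11}$. Each repetition gains four derivatives, by maximal regularity, and loses three powers of $|t|$. After three repetitions the source belongs to $L^2\HH^1$. We may therefore assume that $\mathsf f\in L^2\HH^{-3/2}$.

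\emph{Step 3: the moment problem.} Let $G_i$ be the function $e^{\lambda_it-\theta}$, normalised in $L^2(-T_1,0)$. By Laplace's method,
\[
\int_{-T_1}^0e^{2\lambda t-2\theta}\,\mathrm dt\asymp(1+\lambda)^{-2/3}e^{-c_*\lambda^{2/3}}\qquad\text{for }\lambda\ge0,
\]
with $c_*>0$. For $i<j$, the strict concavity of $\lambda^{2/3}$ and \eqref{eq:spec} give
\[
\int G_iG_j\lesssim\exp\big(-c(\lambda_j-\lambda_i)^2\lambda_j^{-4/3}\big)\le\exp(-c'j^{2/3}).
\]
Since also $\int\omega_1G_i^2\to1$, the matrix $(\int\omega_1G_iG_j)$ is a compact perturbation of the identity on square-summable sequences. Suppose that $(c_j)$ is in its kernel. Then $D=e^\theta\sum c_jG_j$ vanishes on an interval. But $D$ is a Dirichlet series with distinct exponents, convergent for $\operatorname{Re}t<0$, so all $c_j$ vanish. Thus the matrix is invertible.

Let $\mathsf f_i=\langle\mathsf f,e_i\rangle$ now denote the modes of $\mathsf f$. By \eqref{eq:spec}, there is $H=\omega_1\sum c_jG_j$, linear in $\mathsf f$, with
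\begin{equation}\label{eq:moments}
\int\big(e_i(1)H+\mathsf f_i\big)G_i=0\quad\text{for all }i,\qquad\|H\|^2_{L^2}+\sum c_j^2\lesssim\|\mathsf f\|^2_{L^2\HH^{-3/2}} .
\end{equation}
The function $\bar D=e^\theta\sum|c_j|G_j$ is non-decreasing, $|D(t)|\le\bar D(\operatorname{Re}t)$, and $\|e^{-\theta}\bar D\|_{L^2}^2\lesssim\sum c_j^2$. Moreover, $\theta$ varies by $O(1)$ on intervals of length $c|t|^3$. Cauchy's estimates on discs of this size give $|H^{(i)}(t)|\le C_i|t|^{-3i-3/2}\|\mathsf f\|_{L^2\HH^{-3/2}}$.

\emph{Step 4: the case $B=0$.} Let $Z_i'+(\lambda_i-\theta')Z_i=N_i$ and $Z_i(-T_1)=0$, with $N_i\in L^2$ orthogonal to $G_i$. If $N_i$ vanishes near $0$, so does $Z_i$. Expanding the square then gives
\[
\int Z_i'^2+\int\big((\lambda_i-\theta')^2+\theta''\big)Z_i^2\le\int N_i^2 .
\]
By density this holds for every $N_i$ orthogonal to $G_i$. Since $\theta''=c\,\theta'^{4/3}\gtrsim1$, the weight is at least $c(1+\lambda_i)^{4/3}\asymp(1+i)^{16/3}$. We take $N_i=e_i(1)H+\mathsf f_i$ and use \eqref{eq:moments} to obtain
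\[
\|Z\|^2_{L^2\HH^{1/2}}\lesssim\sum_i(1+i)^{-13/3}\big((1+i)^3\|H\|_{L^2}^2+\|\mathsf f_i\|_{L^2}^2\big)\lesssim\|\mathsf f\|^2_{L^2\HH^{-3/2}} .
\]
Likewise $Z'$ is bounded in $L^2\HH^{-3}$, so $Z$ is bounded in $L^\infty\HH^{-3}$.

\emph{Step 5: the general case.} Let $Z=\mathcal S\mathsf f$ be the solution found in Step 4. The operator $B^*\mathcal S$ has small norm on $L^2\HH^{-3/2}$. Applying Steps 3 and 4 to $(\mathrm{Id}+B^*\mathcal S)^{-1}\mathsf f$, we obtain a solution of \eqref{eq:Z} with the required bounds.
\end{proof}

\section{Non-uniqueness for the inverse problem}\label{sec:non}

The remaining parameters are chosen in the following order. First $\ell_0$ is taken small, depending only on $K$ and $k$. Then we set $\delta=\rho(t_c)^2$. Finally, we take $j$, $t_-$ and $\eta$ from Theorem \ref{thm:relax}, decreasing $\eta$ if Section \ref{sec:linear} requires it. The constants below do not depend on these parameters.

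Fix $\phi_0\in\mathcal U_K$ and a strong solution $\bar u$ on $[t_-,0]$ with datum \eqref{eq:datum}. Since $s(t_c)>R$, Theorem \ref{thm:relax} gives
\begin{equation}\label{eq:ubar}
\|\bar u(0)-v(0)\|_{H^1}\le\delta,\qquad\bar u(x,0)\lesssim\rho(t)^2\quad\text{if }|x|\ge s(t),\ 0\le t<T .
\end{equation}

\subsection{Choice of the infiltration}\label{sec:choice}

Let $\mathcal K$ be the set of $h\in W^{k+1,\infty}(0,T)$ that vanish on $[0,t_c]$ and satisfy $|h^{(i)}|\le\rho/2$ for $i\le k+1$. It is convex and compact in $C^k([0,T])$. For $h\in\mathcal K$ we define
\begin{equation}\label{eq:d}
d_h(s(t))=\frac{\omega\rho+h}{\dot s}(t),\qquad d_h(-s(t))=\frac{\omega\rho}{\dot s}(t),\qquad0\le t<T,
\end{equation}
and $d_h=0$ elsewhere. Then $d_h\ge0$ is supported in $R+2\le|x|\le L$, and $\|d_h\|_{C^k}\lesssim\rho(0)$.

Next we associate a state $z$ and a residual $f$ with any bounded $u\ge0$ in $L^3(0,T;W^{1,3})$. Put $w=u-v$ and $\Theta_\ell=\Theta((|x|-s)/\ell)$. For $\zeta\in C^3([-1,1])$, extend $\psi=\Xi\,\zeta(Y)$ to $|x|>s$ by its third-order Taylor polynomials at $\pm s$. We set
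\begin{align}
\langle z,\zeta\rangle&=\int w\psi\Theta_\ell,\notag\\
\langle f,\zeta\rangle&=\int w(\psi\Theta_\ell)_t+\J\big(u;(\psi\Theta_\ell)_x\big)-\J\big(v;(\psi\Theta_\ell)_x\big)-\int g\psi+\langle z,(aA+B)\zeta\rangle-h\zeta(1).\label{eq:f}
\end{align}
Then $f\in L^1_{\rm loc}([0,T);\HH^{-13})$ depends continuously on $h$ and $u$, for the convergence in Theorem \ref{thm:exist}. If $u$ is a strong solution, \eqref{eq:J} and \eqref{eq:v} show that $z$ solves the equation in \eqref{eq:lin}. Let $z_0$ be the state associated with $\bar u(0)-v(0)$ at time $0$. We truncate $f$ by setting
\[
I(t)=\int_0^t\frac{\|f\|_{\HH^{-13}}}{\ell^{1/2}\rho},\qquad\hat f=\Theta(I)f .
\]
Then $\int_0^T\|\hat f\|_{\HH^{-13}}/(\ell^{1/2}\rho)\le2$. The weight in Theorem \ref{thm:control} equals $\ell_0^{n+1/2}e^{-1/(4\tau^2)}/(\ell^{1/2}\rho)$. In that weighted norm, $\hat f$ is therefore bounded by $2\ell_0^{n+1/2}$ and depends continuously on $f\in L^1_{\rm loc}$. Hence $\mathcal C(z_0,\hat f)\in\mathcal K$ for small $\ell_0$, and the controlled state has $\HH^{-13}$-norm at most $\rho$.

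Given $\nu>0$ and $h\in\mathcal K$, solve the regularised problem on $[t_-,0]$, starting from $\nu^{1/4}$ plus the mollification of $d_h$ at scale $\nu$. At time $0$ add the mollification of $\bar u(0)$, and continue up to time $T$. Call the result $u^\nu$, and form $\hat f$ from $u^\nu$ and $h$. The map $h\mapsto\mathcal C(z_0,\hat f)$ is continuous from $\mathcal K$ to itself, so by Schauder's theorem it has a fixed point $h^\nu$. We let $\nu\to0$ along a subsequence and apply Theorem \ref{thm:exist} on both time intervals. We obtain limits $h$ and $u$ such that
\begin{equation}\label{eq:fixed}
h=\mathcal C(z_0,\hat f),\qquad\text{where $f$ is formed from $u$ and $h$.}
\end{equation}

For $t<0$, $u$ is a strong solution with datum $d_h$, and $\|u\|_{H^1}\lesssim\rho(0)$. By Lemma \ref{lem:local}(ii) it vanishes for $|x|\le R+1$, so its support is disjoint from that of $\bar u$. Consequently $z(0)=z_0$, and
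\[
E(u^\nu(0^+))-E(u^\nu(0^-))\to E(\bar u(0)).
\]
We pass to the limit in the energy identities of $u^\nu$ on the two intervals and add \eqref{eq:energy} for $\bar u$. The two terms $E(\bar u(0))$ cancel. It follows that
\begin{equation}\label{eq:total}
u+\bar u\,\mathbf 1_{\{t<0\}}\quad\text{is a strong solution on $[t_-,T]$ with datum }\bar u(t_-)+d_h .
\end{equation}
We also have
\begin{equation}\label{eq:start}
\limsup_{t\downarrow0}E(u(t))\le E(\bar u(0))+C\rho(0)^2,\qquad\|u\|_{L^\infty(t_-,T;H^1)\cap L^2(t_-,T;H^2)}\lesssim1 .
\end{equation}
It remains to prove that the truncation is inactive and that $u(T)=v(T)$.

\subsection{The infiltration ahead of the front}

\begin{lemma}\label{lem:frozen}
Let $t_*<T$, and suppose that $\int_{|x|>s(t)}u(t)^3\le\rho(t)^{9/4}$ on $[0,t_*]$. Then, for $t\in[0,t_*]$, we have $u(t)=0$ for $|x|\ge L$, and
\[
\int_{|x|>s+\ell}u(t)\lesssim\rho,\qquad\Big|\int(u(t)-d_h)\xi\Big|\lesssim\rho^{11/8}\|\xi\|_{C^2}
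\]
for every $\xi\in C^2(\T)$ supported in $|x|\ge s(t)+\ell(t)$.
\end{lemma}

\begin{proof}
We claim that, for all $t_0\in[0,T)$,
\begin{equation}\label{eq:cubic}
\int_{|x|>s(t_0)}u(t)^3\le2\rho(t_0)^{9/4}\qquad\text{for }t_-\le t\le\min\{t_0,t_*\}.
\end{equation}
Suppose that this holds for some $t_0$. Let $\chi$ be a cut-off which vanishes for $|x|\le s(t_0)$ and equals $1$ for $|x|\ge s(t_0)+\ell(t_0)$. We apply Lemma \ref{lem:local}(i) before and after time $0$. By \eqref{eq:ubar} and \eqref{eq:d}, for the same range of $t$,
\begin{equation}\label{eq:square}
\int\chi^4u(t)^2+\int_{t_-}^t\!\int\chi^4uu_{xx}^2\lesssim\rho(t_0)^2+\ell(t_0)^{-4}\rho(t_0)^{9/4}\lesssim\rho(t_0)^2 .
\end{equation}
Define $t_0'$ by $s(t_0')=s(t_0)+\ell(t_0)$. For small $\ell_0$ we have $t_0'<T$ and $\rho(t_0)^{9/4}\le2\rho(t_0')^{9/4}$. If $t\le t_0$, then \eqref{eq:square} and the $H^1$-bound give $\int_{|x|>s(t_0')}u^3\lesssim\rho(t_0)^{5/2}$. If $t_0\le t\le t_0'$, we use the hypothesis. Thus \eqref{eq:cubic} holds for $t_0'$.

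When $s(t_0)\le1+\ell(0)$, inequality \eqref{eq:cubic} follows from the hypothesis for $t\ge0$, and from $u\lesssim\rho(0)$ for $t<0$. The iterated images of this interval under $t_0\mapsto t_0'$ cover $[0,T)$, which proves the claim. Letting $t_0\to T$ gives the statement on the support, and \eqref{eq:square} with $t_0=t$ gives the first estimate.

For the second estimate we again take $t_0=t$ and write $\rho=\rho(t_0)$, $\ell=\ell(t_0)$. We use $\int\chi^2u_x^2=-\int\chi^2uu_{xx}+\frac12\int u^2(\chi^2)''$. By \eqref{eq:cubic}, the integrals of $u$ and $u^2$ over $\operatorname{supp}\chi$ are $O(\rho^{3/4})$ and $O(\rho^{3/2})$. With \eqref{eq:square} and the Cauchy--Schwarz inequality, we deduce that
\[
\Big\|\int\chi^2\big(u|u_{xx}|+u_x^2+u^2\big)\Big\|_{L^2(t_-,t_0)}\lesssim\rho^{11/8}+\ell^{-2}\rho^{3/2}\lesssim\rho^{11/8}.
\]
On the other hand,
\[
\int(u(t_0)-d_h)\xi=\int\bar u(0)\xi-\int_{t_-}^{t_0}\!\int\big(S(\beta\xi_x)_x+b\Phi u_x\xi_x\big).
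\]
Since $\|u_x\|_\infty$ is bounded in $L^2(t_-,T)$ by \eqref{eq:start}, the result follows.
\end{proof}

\subsection{Relative energy estimates}

We extend $P=v_{xx}$ and $q$ from $\{|x|\le s\}$ to functions bounded in $C^5(\T\times[0,T])$. Since $v_{xx}(\pm s)\gtrsim1$, we may require that $P\gtrsim1$ for $|x|\ge s$. With $Q=P_x$ and $S_-=\max\{-S,0\}$, we define
\begin{gather*}
\E=\frac12\int w_x^2+\int_{|x|>s}Pu=E(u)+\int Pu+E(v),\qquad\D=\int u(u_{xxx}-Q)^2,\\
\RR=(1+\|u_x\|_\infty)\Big(\|w\|_{H^1}^2+\int_{|x|>s}|S|\Big)+S_-(s)+S_-(-s),\qquad\m_\ell=\int_{s<|x|<s+2\ell}u .
\end{gather*}
In this subsection we assume the hypothesis of Lemma \ref{lem:frozen}, and all statements refer to almost every $t\in[0,t_*]$. Since $w=0$ for $|x|\ge L$, we have $\E\asymp\|w\|_{H^1}^2+\int_{|x|>s}u$.

We expand the integrand of \eqref{eq:J} about $(v,v_x)$. Its first derivatives vanish for $|x|\ge s$, so integrating the linear part by parts produces no boundary terms. For $\xi\in C^2(\T)\cap C^3([-s,s])$ we obtain
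\begin{equation}\label{eq:taylor}
\J(u;\xi)-\J(v;\xi)=-\int_{-s}^sw\big((b\xi)_{xxx}-b_uv_{xxx}\xi-b\Phi\xi_x\big)+O(\|\xi\|_{C^2}\RR),
\end{equation}
with coefficients evaluated at $v$.

\begin{lemma}\label{lem:f}
We have $\|f\|_{\HH^{-13}}\lesssim\tau^{-3}(\m_\ell+\ell\rho)+\ell^{-3}\RR$.
\end{lemma}

\begin{proof}
Let $\|\zeta\|_{\HH^{13}}\le1$, and insert \eqref{eq:taylor} into \eqref{eq:f}. By \eqref{eq:conj}, the integrals of $w$ over $(-s,s)$ cancel, so that
\[
\langle f,\zeta\rangle=\int u\psi\,\partial_t\Theta_\ell-\int g\psi-h\zeta(1)+O(\m_\ell+\ell^{-3}\RR).
\]
Within distance $C\ell$ of $\pm s$ we have $\psi=\zeta(\pm1)+O(\ell)$. Hence $\int g\psi=\omega\rho(\zeta(1)+\zeta(-1))+O(\ell\rho)$. Let $\xi_\pm=\dot s\ell^{-1}|\Theta'((\pm x-s)/\ell)|$. As $|\dot\ell|\lesssim\tau^{-3}\ell$, the first integral equals $\sum_\pm\zeta(\pm1)\int u\xi_\pm+O(\tau^{-3}\m_\ell)$. By Lemma \ref{lem:frozen},
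\[
\int u\xi_\pm=\int d_h\xi_\pm+O(\ell^{-3}\rho^{11/8})=\dot s\,d_h(\pm s)+O(\tau^{-3}\ell\rho).
\]
The leading terms now cancel, by \eqref{eq:d}.
\end{proof}

The next lemma adds to $\E$ a correction whose derivative controls the mass $\m_\ell$ just ahead of the reference front.

\begin{lemma}\label{lem:energy}
Let $\Psi(r)=\int_0^{\max\{r,0\}}\Theta(r'/2)\,\mathrm dr'$ and
\[
\mathcal Y=\E+\int u\,\Psi\Big(\frac{|x|-s}\ell\Big),\qquad\G=\D+\frac{\m_\ell}\ell .
\]
Then $\mathcal Y\asymp\E$, and $\mathcal Y'+c\G\le C(\E+\ell^{-2}\RR+\rho)$ in distributions.
\end{lemma}

\begin{proof}
By \eqref{eq:u} and \eqref{eq:energy}, $\E'\le-\int J(u_{xxx}-Q)+\int P_tu+\ddt E(v)$. We write
\[
J=b(u_{xxx}-Q)+bq-b(q-Q+\Phi u_x),
\]
with $b$ and $\Phi$ evaluated at $u$. The last bracket is $O(|w|+|w_x|)$ for $|x|<s$, and $O(1+|w_x|)$ elsewhere. By Young's inequality, $\E'+c\D\le C\E+N(u)$, where
\[
N(u)=-\J_0(u;q)+\int b(u,t)qQ+\int P_tu+\ddt E(v)
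\]
and $\J_0$ is $\J$ with $\Phi=0$. Now $N(v)=\int_{-s}^s(v_{xxt}v+v_xv_{xt})=0$. By \eqref{eq:taylor} and \eqref{eq:v},
\[
N(u)=\int_{-s}^sw\big((b(v,t)q)_{xxx}+v_{xxt}\big)+O(\E+\RR)=\int wg_{xx}+O(\E+\RR).
\]
Since $\|g_{xx}\|_2^2\lesssim\rho$, we get $\E'+c\D\le C(\E+\RR+\rho)$.

The correction lies between $0$ and $4\int_{|x|>s}u$. Put $r=(x-s)/\ell$. The derivative of the part of the correction in $\{x>0\}$ is
\[
-\frac1\ell\int_{x>s}u\,\Theta(r/2)(\dot s+r\dot\ell)+\frac1\ell\int_{x>s}J\,\Theta(r/2).
\]
The first term is at most $-c\ell^{-1}\int_s^{s+2\ell}u$. In the second we write $J=\beta S_x-b\Phi u_x$ and integrate by parts. The boundary term is $-\ell^{-1}\beta S(s)\le C\ell^{-1}S_-(s)$, and the rest is $O(\ell^{-2}\RR)$. The part in $\{x<0\}$ is treated in the same way.
\end{proof}

The energy $\E$ is of the same order $\rho$ as the control, because it is linear in the mass outside $(-s,s)$. So a bound of the form $\RR\lesssim\E$ would not be enough. We need the following gain.

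\begin{lemma}\label{lem:gain}
If $\kappa>0$ is small enough and $\E\le\kappa^{10}$, then
\[
\RR\lesssim\kappa(\D+\E)+\kappa^{-29}\|z\|_{\HH^{-13}}^2 .
\]
\end{lemma}

\begin{proof}
Let $e^2=\D+\E$; we may assume that $e>0$. By Lemma \ref{lem:S}, on every interval $O$,
\begin{equation}\label{eq:varS}
\int_O|S_x|\lesssim e\Big(\int_Ou\Big)^{1/2}+\int_Ou .
\end{equation}
As $S(\pm L)=0$, this gives $\|u_x\|_\infty\lesssim1+e$, and $|S|\lesssim e\E^{1/2}$ for $|x|\ge s$. Thus $\RR\lesssim(1+e)e\E^{1/2}$, which is $O(\kappa e^2)$ if $e\ge\kappa^4$. From now on let $e\le\kappa^4$. We argue on $\{x\ge0\}$, the other side being analogous.

\emph{Step 1: comparison up to distance $O(e)$ from the edge.} Let $r=s-x>0$. We have $u(s)^{3/2}\le\frac32\int_s^L\sqrt u\,|u_x|\lesssim e^2$. Using also $e^{4/3}r\le e^2+er^{3/2}$, we obtain
\begin{equation}\label{eq:crude}
|w(x)|\lesssim e^{4/3}+er^{1/2},\qquad\int_x^L|w|\lesssim e^2+er^{3/2},\qquad\int_x^Lu\lesssim e^2+r^3 .
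\end{equation}
Put $p=\sqrt u$, $\bar p=\sqrt v$, $\zeta=p-\bar p$ and $\bar S=2\bar p^3\bar p_{xx}$. Since $\bar S_x=vQ$ and $\bar S(s)=0$,
\[
|S-\bar S|(x)=\Big|\int_x^Lu(u_{xxx}-Q)+\int_x^LwQ\Big|\lesssim e^2+er^{3/2}.
\]
By \eqref{eq:crude}, $|\zeta|\le|w|/\bar p\lesssim e^{4/3}r^{-1}+er^{-1/2}$. Wherever $|\zeta|\le\bar p/2$, we therefore have
\[
|\zeta_{xx}|=\Big|\frac{S-\bar S}{2p^3}+\bar p_{xx}\Big(\frac{\bar p^3}{p^3}-1\Big)\Big|\lesssim er^{-3/2}+e^2r^{-3}.
\]
On $[0,s/2]$ both $\zeta$ and $\zeta_{xx}$ are $O(e)$, and hence so is $\zeta_x$. Integrating towards the edge, we find, as long as $|\zeta|\le\bar p/2$,
\[
|\zeta_x|\lesssim er^{-1/2}+e^2r^{-2},\qquad|\zeta|\lesssim e+e^2r^{-1}.
\]
For a large constant $C_0$, the last bound implies that $|\zeta|\le\bar p/4$ when $r\ge C_0e$. By continuity, these estimates hold on all of $[0,x_0]$, where $x_0=s-C_0e$. We fix $C_0$ so large that also $p_x(x_0)\le-c<0$, and we note that $p(x_0)\lesssim e$. From $w=\zeta(2\bar p+\zeta)$ we get $|w_x|\lesssim e$ and $|w_{xx}|\lesssim er^{-1/2}+e^2r^{-2}$ on $[0,x_0]$. In particular, $\int_0^{x_0}|w_{xx}|\lesssim e$.

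\emph{Step 2: the inner region.} We compare $w$ with its averages against smooth bumps of width $\kappa$ supported in $(-x_0,x_0)$. These averages are values of $z$ on functions of $C^{13}$-norm $O(\kappa^{-14})$. Hence $|w|\lesssim\kappa e+\kappa^{-14}\|z\|_{\HH^{-13}}$ on $[-x_0,x_0]$. Integration by parts and Step 1 give
\[
\int_{-x_0}^{x_0}w_x^2\lesssim e\sup_{|x|\le x_0}|w|\lesssim\kappa e^2+\kappa^{-29}\|z\|^2_{\HH^{-13}} .
\]

\emph{Step 3: the outer region.} Suppose that $S\le-\sigma<0$ on an interval $O$ of length $\kappa$. Then $p$ is positive and concave on $O$. If $p_*$ is its maximum, then $p_{xx}\le-\sigma/(2p_*^3)$, which forces $p_*^4\ge\sigma\kappa^2/16$. Concavity also gives $\int_Ou\ge\kappa p_*^2/3$. Consequently, on every interval $O$ of length $\kappa$,
\[
\sup_OS_-\le\int_O|S_x|+144\,\kappa^{-4}\Big(\int_Ou\Big)^2 .
\]
We cover $[x_0,L]$ by consecutive such intervals. By \eqref{eq:varS} and \eqref{eq:crude}, $\int_{x_0}^LS_-\lesssim\kappa e^2+\kappa^{-3}e^4\lesssim\kappa e^2$. Since $S=(uu_x)_x-\frac32u_x^2$, it follows that
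\[
\int_{x_0}^L\Big(|S|+\frac32u_x^2\Big)=2\int_{x_0}^LS_--(uu_x)(x_0)\lesssim\kappa e^2+e^3 .
\]
Moreover, $\int_{x_0}^sv_x^2\lesssim e^3$.

\emph{Step 4: the value at the edge.} As long as $S<0$ to the right of $x_0$, the function $p$ is positive and concave. Since $p(x_0)\lesssim e$ and $p_x(x_0)\le-c$, there is an interval $O=[x_0,x_0+Ce]$ that contains both $s$ and a point where $S\ge0$. On $O$ we have $u\lesssim e^{3/2}$, because $u(x_0)\lesssim e^2$ and $\|u_x\|_{L^2(O)}\lesssim e$. Then \eqref{eq:varS} gives $S_-(s)\lesssim e^{9/4}\le\kappa e^2$. Steps 2--4 and Poincar\'e's inequality prove the lemma.
\end{proof}

\subsection{Proof of the main results}

\begin{theorem}\label{thm:final}
If $\ell_0$ is small enough, the solution constructed in Section \ref{sec:choice} satisfies $u(T)=v(T)$.
\end{theorem}

\begin{proof}
By \eqref{eq:ubar} and \eqref{eq:start}, $\limsup_{t\downarrow0}\E(t)\lesssim\rho(0)$, and $u(0)\lesssim\rho(0)$ for $|x|>1$. So the conditions
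\begin{equation}\label{eq:boot}
\int_{|x|>s}u^3\le\rho^{9/4},\qquad\E\le\ell^{40},\qquad I\le1
\end{equation}
hold for small $t$. Suppose that they hold on $[0,t_*]$, with $t_*<T$.

On this interval $\hat f=f$. By \eqref{eq:fixed} and uniqueness for \eqref{eq:lin}, $z$ is the controlled state, so $\|z\|_{\HH^{-13}}\le\rho$. Lemma \ref{lem:gain} with $\kappa=\ell^4$ gives $\RR\lesssim\ell^4(\D+\E+\rho)$, because $n\ge120$. Lemma \ref{lem:frozen} gives $\E\lesssim\RR+\m_\ell+\rho$. Combining the two, we get
\[
\E\lesssim\ell\G+\rho,\qquad\RR\lesssim\ell^4(\G+\rho).
\]
Lemmas \ref{lem:energy} and \ref{lem:f} now read
\[
\mathcal Y'+c\G\le C\rho,\qquad\|f\|_{\HH^{-13}}\lesssim\tau^{-3}\ell(\G+\rho).
\]
Let $W=\ell^{1/4}/\rho$. Then $W'\mathcal Y\lesssim\tau^{-3}W(\ell\G+\rho)$, and $\tau^{-3}\ell$ is small. Hence $(W\mathcal Y)'+cW\G\le C\tau^{-3}\ell^{1/4}$, and therefore
\[
W\E(t)+\int_0^tW\G\lesssim\ell_0^{1/4}\qquad\text{on }(0,t_*].
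\]
Here the lower semicontinuity of $\E$ lets us pass from almost every $t$ to every $t$. It follows that $\E\lesssim\ell^{-1/4}\rho$ and $I\lesssim\ell_0^{1/2}$. For $|x|>s$ we have $u^{3/2}\lesssim\E$, as in Step 1 of Lemma \ref{lem:gain}. Thus $\int_{|x|>s}u^3\lesssim\E^{7/3}\lesssim\ell\rho^{9/4}$.

For small $\ell_0$, all three bounds in \eqref{eq:boot} are improved by a factor $\frac12$. The first and third quantities are continuous in time. By \eqref{eq:energy}, $\E(t)\le\E(t_0)+o(1)$ as $t-t_0\downarrow0$, uniformly in the admissible time $t_0$. So \eqref{eq:boot} extends beyond $t_*$, and hence holds on $[0,T)$. Finally, $\E\lesssim\ell^{-1/4}\rho\to0$ as $t\to T$, and the continuity of $u$ gives $u(T)=v(T)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:tfe} and \ref{thm:ch}]
The target $v(T)$ does not depend on $\phi_0$. The datum in \eqref{eq:total} is $\frac{16}{15}2^j(\phi_0+d)(2^jx)$, where $d(x)=\frac{15}{16}2^{-j}d_h(2^{-j}x)$. Since $\|d\|_{C^k}+\|d\|_1\lesssim\rho(0)$, this is an $(\eps,k)$-infiltration if $\ell_0$ is also small in terms of $\eps$.

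For the thin-film equation we take $\beta=1$ and $\Phi=0$. Theorem \ref{thm:tfe} follows from \eqref{eq:scale} with $r=2^j$, $\alpha=\frac{15}{16}2^{-5j}$ and $T_0=(T-t_-)/\alpha$.

For Theorem \ref{thm:ch} we define $\alpha$ by
\begin{equation}\label{eq:alpha}
\alpha M'(0)\int_0^{T_0}\Gamma=T-t_- .
\end{equation}
We multiply the functions $\beta-1$ and $\Phi$ of Section \ref{sec:model} by $\Theta(ru)$. Then \eqref{eq:H} holds with the required $\eta$ for all small $r$. By \eqref{eq:apriori}, the solutions \eqref{eq:total} are bounded independently of $r$ and $\phi_0$, so this cut-off is inactive for small $r$. The corresponding functions $\phi$ are supported in $[-rL,rL]\subset\Omega$. Renaming $2^{-j}r$ as $r$, we obtain the statement with $\alpha_*=\frac{16}{15}2^{5j}\alpha$.
\end{proof}

\begin{remark}\label{rmk:nutrient}
Let $\gamma=P_0\sigma(t)-c(t)$, where $P_0\ge0$, $c$ is smooth, and the well-mixed nutrient $\sigma$ solves $\sigma'=1-\sigma-P_0\sigma|\Omega|^{-1}\int_\Omega\phi$ with a given $\sigma(0)\in[0,1]$. Then $\sigma$ and $\int_\Omega\phi$ solve a closed system of ordinary differential equations. So $\gamma$ is determined by the initial mass, which in the notation of \eqref{eq:scale} is $\alpha r^5(\frac{16}{15}+2\int_0^T\omega\rho)$ for every $\phi_0$. Since $0\le\sigma\le1$, the intermediate value theorem gives a solution $\alpha$ of \eqref{eq:alpha} in a compact subset of $(0,\infty)$ independent of $r$. The resulting $\gamma$ is bounded in $C^m$ as $r\to0$. Theorem \ref{thm:ch} therefore holds for this coupled system, with $\alpha_*$ depending on $r$. All the solutions share the whole nutrient history as well as the final tumour.
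\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{thm:exist}}

We follow \cite{BF}. Let $J_\nu$ be the regularised flux. Define $G_\nu(u,t)$ by $\partial_u^2G_\nu=1/b_\nu$ and $G_\nu=\partial_uG_\nu=0$ at $u=1$. Then $|\partial_tG_\nu|\lesssim G_\nu$ and $c\nu u^{-2}-C\le G_\nu\le C(\nu u^{-2}+1+u^2)$. A positive classical solution exists for a short time and satisfies
\[
\ddt E(u)=-\int J_\nu u_{xxx},\qquad\ddt\int G_\nu+\int u_{xx}^2=\int\partial_tG_\nu-\int\Phi u_x^2 .
\]
The first identity, \eqref{eq:H} and the conservation of mass bound $u$ in $L^\infty H^1$, and $\sqrt{b_\nu}\,u_{xxx}$ and $J_\nu$ in $L^2$. Hence $u$ is bounded in $C^{1/2,1/8}$. The second identity bounds $\nu\int u^{-2}$ and the norm of $u$ in $L^2H^2$. Together with the $C^{1/2}$-bound, it gives $\min u\ge c_\nu>0$. Schauder theory then yields global existence, uniqueness and continuous dependence.

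As $\nu\to0$, a subsequence converges uniformly, and by interpolation in $L^2H^1$. Since $u^\nu_x$ is bounded in $L^6$ in space and time, it also converges in $L^3W^{1,3}$. On compact subsets of $\{u>0\}$ the third derivatives converge weakly in $L^2$. On $\{u\le\sigma\}$ the $L^2$-norm of $J_\nu$ is $O(\sqrt\sigma)$ for small $\nu$. Thus $J_\nu\rightharpoonup J$ in $L^2$. Finally, $J_\nu u^\nu_{xxx}=J_\nu^2/b_\nu+J_\nu\Phi u^\nu_x$. The integral of the first term is lower semicontinuous, and that of the second converges. Along a further subsequence, $E(u^\nu(t_0))\to E(u(t_0))$ for almost every $t_0$. This gives \eqref{eq:energy} and concludes the proof.

\end{document}
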